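\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\gbtd}{\mathrm{GBTD}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Generalized Balanced Tournament Designs of Every Block Size and\\ Optimal Equitable Symbol Weight Codes of Nearly Linear Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every alphabet size $q\ge3$, we show that equitable symbol weight codes with $M\ge2q$ codewords attain the generalized Plotkin bound at all lengths $n\ge M(\log M)^C$, where $C$ is an absolute constant. In particular, generalized balanced tournament designs with block size $k$ and $m\ge3$ rows exist for all admissible indices $\lambda\ge k(\log km)^C$, with no relation assumed between $k$ and $m$. The proof also gives a version of Wilson's decomposition theorem for spanning graphs of unbounded degree: if $H$ is any regular graph of order $v$ and degree less than $v/3$, and $n\ge v(\log v)^C$, then $n$ copies of $H$ decompose $\lambda K_v$ whenever the numbers of edges agree. As uniform thresholds, all three are best possible up to the logarithmic factor.
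\end{abstract}

\section{Introduction}

Narrowband noise on a power line can make a frequency unusable for a whole transmission. Vinck \cite{Vinck} proposed permutation codes as a remedy. Chee, Kiah, Purkayastha and Wang \cite{CKPW} showed that, for general lengths, the best protection comes from codewords that use all symbols as evenly as possible. Codes of this kind are called \emph{equitable symbol weight codes} (ESWCs).

Chee, Kiah, Ling and Wang \cite{CKLW} obtained optimal ESWCs from the \emph{generalized balanced tournament designs} (GBTDs) of Lamken and Vanstone \cite{LV} and from related packings. Most of these families have block size at most five, and each block size has needed its own constructions. The general question is when the generalized Plotkin bound is attained, and whether equitable symbol weight costs anything there.

Two kinds of general theorem bear on this question. The first fixes the block size, or the graph to be packed, and lets the number $v$ of points grow. Examples are the theorems of Ray-Chaudhuri and Wilson \cite{RW}, Wilson \cite{Wilson}, Lamken \cite{Lamken} and Keevash \cite{Keevash}. The solution of the Oberwolfach problem for large orders \cite{GJKKO} treats spanning graphs of degree two. The second kind rests on local limit theorems. Kuperberg, Lovett and Peled \cite{KLP} proved in this way that the divisibility conditions for block designs of any block size suffice once the number of blocks is a large enough power of $v$. Their framework needs more random choices than constraints, and our problem has about $v^2/2$ constraints. For the related count of partial Hadamard matrices, Davis \cite{Davis} recently reached a number of columns cubic in the number of rows.

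In this paper we show that about $v$ parallel classes are enough, up to a power of $\log v$, whatever the block size. This determines the largest ESWCs over all nonbinary alphabets at once, from size $2q$ up to a size within a polylogarithmic factor of the length. The argument makes little use of the shape of a parallel class, so it applies to other regular spanning graphs as well.

Section 2 states the results, and Section 3 reduces them to one theorem on graph decompositions. Section 4 explains the strategy. Sections 5 and 6 contain the recursive and direct constructions, which are combined in Section 7.

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural. We write $J$ for an all-ones matrix, $\one$ for an all-ones vector, $\one_x$ for a standard basis vector, and $\|\cdot\|$ for the operator norm. A \emph{line} of a matrix is a row or a column. A loopless multigraph is identified with its adjacency matrix, so $\lambda K_v=\lambda(J-I)$. The number of edges of $H$ is $|H|$. Designs may have repeated blocks.

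\subsection{Equitable Symbol Weight Codes and Tournament Designs}

A $q$-ary code of length $n$ is an ESWC if every symbol occurs $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$ times in every codeword. Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ and minimum distance at least $d$. Let $A_q^{ESW}(n,d)$ be the same quantity for ESWCs.

\begin{theorem}[Generalized Plotkin bound \cite{BBKO}]
A $q$-ary code of length $n$, size $M$ and minimum distance at least $d$ satisfies
\begin{equation}\label{eq:plotkin}
\binom M2d\le n\sum_{0\le i<j<q}M_iM_j,\qquad\text{where }M_i=\lfloor(M+i)/q\rfloor.
\end{equation}
\end{theorem}

A $\gbtd_\lambda(k,m)$ is an $m\times n$ array of $k$-subsets of a set of $km$ points with three properties. Each column partitions the points, each pair of points lies in exactly $\lambda$ cells, and each point lies in $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ cells of each row. Necessarily $n=\lambda(km-1)/(k-1)$.

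There is an absolute constant $C$ for which the following four statements hold.

\begin{theorem}\label{thm:code}
Let $q\ge3$, $M\ge2q$ and $n\ge M(\log M)^C$. A $q$-ary ESWC of length $n$, size $M$ and minimum distance at least $d$ exists if and only if \eqref{eq:plotkin} holds.
\end{theorem}

\begin{corollary}\label{cor:code}
Let $q\ge3$ and
\[
\Bigl(1-\frac1q\Bigr)n+(\log n)^C\le d\le\Bigl(1-\frac1{2q-1}\Bigr)n .
\]
Then $A^{ESW}_q(n,d)=A_q(n,d)$, and their common value is the largest $M$ satisfying \eqref{eq:plotkin}.
\end{corollary}

\begin{theorem}\label{thm:gbtd}
Let $k\ge2$, $m\ge3$ and $\lambda\ge k(\log km)^C$. A $\gbtd_\lambda(k,m)$ exists if and only if $k-1$ divides $\lambda(km-1)$. The same is therefore true of resolvable $(km,k,\lambda)$ block designs.
\end{theorem}

\begin{theorem}\label{thm:graph}
Let $H$ be a $\Delta$-regular graph on $v\ge6$ vertices with $1\le\Delta<v/3$, and let $n\ge v(\log v)^C$. Then $\lambda K_v$ decomposes into $n$ copies of $H$ if and only if $n\Delta=\lambda(v-1)$.
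\end{theorem}

The table compares Theorem \ref{thm:gbtd} with earlier existence results.
\begin{center}
\begin{tabular}{llll}\hline
Block size $k$ & Rows $m$ & Index $\lambda$ & Reference\\\hline
$2,3,4$ & completely determined & $k-1$ & see \cite{CKLW}\\
$5$ & $m\ge62$ and some smaller values & $4$ & see \cite{CKLW}\\
odd prime power & $m=k$ & $k-1$ & see \cite{CKLW}\\
$3$ & odd $m\ge7$ & $1$ & \cite{CKLW}\\
any & large in terms of $k$ & $k-1$ & \cite{Lamken}\\
any & any $m\ge3$ & admissible, $\ge k(\log km)^C$ & Theorem \ref{thm:gbtd}\\\hline
\end{tabular}
\end{center}

The thresholds cannot be lowered by more than the logarithmic factor. Take $m=3$, $k>1$ coprime to $6$, and $\lambda=(k-1)/2$. The divisibility condition holds, with $v=3k$ and $n=(v-1)/2$. A resolvable design with these parameters would attain Bose's inequality \cite{Bose}. Blocks from different classes would then meet in $k/3$ points, which is impossible.

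Some restriction on $q$ and $\Delta$ is needed as well. A complete bipartite spanning graph contains an even number of edges of every triangle, so its copies never decompose $\lambda K_v$ when $\lambda$ is odd and $v\ge3$.

\section{Equitable Symbol Weight Codes from Graph Decompositions}

\begin{definition}
A graph $H$ on $v\ge6$ vertices with maximum degree $\Delta<v/3$ is \emph{suitable} if all its degrees are positive and lie in $\{\Delta-1,\Delta\}$, and every degree that occurs does so at least $\Delta$ times. A multigraph is \emph{level} if the multiplicities of any two pairs of vertices differ by at most one, and any two degrees differ by at most one.
\end{definition}

Level multigraphs exist with any number of edges. To get one, add to a multiple of $K_v$ a simple graph that has the remaining number of edges and minimizes the sum of squared degrees.

For $q\ge3$ and $v\ge2q$, let $H(v,q)$ be the disjoint union of cliques of orders $\lfloor(v+i)/q\rfloor$, $0\le i<q$. This graph is suitable, and $1/(2q)\le\Delta/v\le1/q$.

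\begin{theorem}\label{thm:main}
Let $H$ be a suitable graph on $v$ vertices and let $n\ge v(\log v)^C$. Every level multigraph $\Lambda$ on $v$ points with $n|H|$ edges decomposes into $n$ copies of $H$.

If $H=H(v,q)$, the decomposition can be chosen, and the cliques of each copy labelled bijectively by $\ZZ_q$, so that every point receives every label $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$ times.
\end{theorem}

\begin{proof}[Deduction of the results of Section 2]
Theorem \ref{thm:graph} is the case $\Lambda=\lambda K_v$. For Theorem \ref{thm:gbtd}, take $H=H(km,m)$ and note that $n\ge\lambda m$. The copies are the columns of the array and the labels are its rows.

For Theorem \ref{thm:code}, take $H=H(M,q)$ and any level $\Lambda$ with $n|H|$ edges. As in \cite{SZ,CKLW}, the codeword of a point is its sequence of labels. Two codewords agree in at most $\lceil n|H|/\binom M2\rceil$ positions. This number is at most $n-d$ exactly when \eqref{eq:plotkin} holds.

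In Corollary \ref{cor:code}, the upper bound on $d$ says that $M=2q$ satisfies \eqref{eq:plotkin}. Every solution of \eqref{eq:plotkin} has $M\le d/(d-(1-1/q)n)\le n/(\log n)^C$. Hence Theorem \ref{thm:code} applies to the largest solution.
\end{proof}

\section{Proof Strategy of Theorem \ref{thm:main}}

We place the copies of $H$ at random and then remove the error. Some copies are arranged in groups of four, which can be modified without affecting any pair outside a chosen set of points. Each modification changes many multiplicities at once, and this is why far fewer than $v^2$ copies suffice.

The correction is recursive. It makes all multiplicities between two halves of the chosen set exact, at the price of small errors inside the halves, and then continues in each half. Its analysis requires the error to be independent of the copies that correct it. We therefore build two independent families of copies and let each correct the other.

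Modifications of this kind are trades, whose use in existence proofs goes back to Graver and Jurkat \cite{GJ}. Reserving them in advance, and pushing the error into ever smaller sets, are ideas from absorption \cite{Keevash,GKLO}. The individual corrections use randomized rounding \cite{RT}.

\subsection{Conventions}

Fix a suitable graph $H$ and a set $V$ of $v$ points. Put
\[
L=\log n,\qquad \rho=\Delta/v,\qquad p=|H|\Big/\binom v2,\qquad \kappa=10^{-5}.
\]
Thus $1/v\le\rho<1/3$ and $p=O(\rho)$. We assume that $n$ is large and that $v\le n/L^{C_0}$, where the absolute constant $C_0$ is chosen last. Since $\log v\ge\log6>1$, both assumptions follow from $n\ge v(\log v)^C$ when $C$ is large enough.

We write $a\lesssim b$ if $a\le L^cb$ for an absolute constant $c$. Neither $c$ nor the constants in $O(\cdot)$ depend on $C_0$. An event holds \emph{with high probability} (whp) if it fails with probability $n^{-\omega(1)}$, uniformly in the other parameters. Polynomially many such events hold simultaneously whp.

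Besides the usual Chernoff and Hoeffding bounds, we use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp} in the following form, which includes the scalar case. It is obtained by replacing each summand of norm greater than $R$ by zero and then centring.

\begin{lemma}\label{lem:bern}
Let $Z_s$ be at most $n$ independent random real matrices of the same shape, with at most $n$ rows and columns. Suppose that $\|Z_s\|\le n^2$ always, that $\|Z_s\|\le R$ whp, and that $\sum\EE Z_sZ_s^T$ and $\sum\EE Z_s^TZ_s$ have norm at most $W$. Then whp
\[
\Bigl\|\sum_s(Z_s-\EE Z_s)\Bigr\|=O(L\sqrt W+L^2R+1).
\]
\end{lemma}

For a matrix $F$, let $|F|_\infty$ be the largest absolute value of an entry and $|F|_2$ the largest Euclidean length of a line. Errors are measured in the norm
\[
\nn F=\max\bigl\{\|F\|,\ |F|_2/\sqrt\rho,\ |F|_\infty/\rho\bigr\}.
\]
It has the following properties.
\begin{enumerate}[(N1)]
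\item It does not increase on passing to a submatrix. For a direct sum it is the maximum over the summands.
\item If $F$ has at most $t$ rows and columns and $\rho t\ge\kappa$, then $\nn F=O(\|F\|+\sqrt{t/\rho}\,|F|_\infty)$. In particular, $\nn F=O(v|F|_\infty)$ if $F$ has at most $v$ rows and columns.
\item Multiplying $F$ on one side by a matrix whose lines have $\ell_1$-norm at most $b$ increases $\nn F$ by a factor of at most $b$.
\item A set of size $t\ge2$ has $\lceil\log_2t\rceil$ partitions into nonempty parts $X_\ell,Y_\ell$ with this property. Every symmetric $F$ on the set with zero diagonal is $\sum_\ell(E_\ell+E_\ell^T)$, where $E_\ell$ consists of some of the entries of $F$ in $X_\ell\times Y_\ell$, and $\nn{E_\ell}\le\nn F$.
\end{enumerate}
For (N4), number the elements in binary from $0$ and partition them by the $\ell$th digit. Let $E_\ell$ keep the pairs that first differ in that digit. Then $E_\ell$ is a direct sum of submatrices of $F$.

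\subsection{Links and Quads}

A \emph{placement} is a bijection $\pi:V\to V(H)$. It gives the copy $H_\pi$ with entries $H_{\pi(x)\pi(y)}$. Random placements are always uniform.

A \emph{link} is an ordered pair $e=(x,y)$ of distinct points, and we put $\partial e=\one_x-\one_y$. To \emph{swap} $e$ in $\pi$ is to exchange $\pi(x)$ and $\pi(y)$. A \emph{matching} is a set of pairwise disjoint links. For a set $U$ of links, $\partial_U$ is the matrix with columns $\partial e$, $e\in U$. Given $\pi$, let
\[
c_{ef}=(\partial e)^TH_\pi\,\partial f\in\{0,\pm1,\pm2\}.
\]

\begin{lemma}\label{lem:prob}
Let $e,f$ be disjoint links and $\pi$ a random placement.
\begin{enumerate}[(i)]
\item $\PP(|c_{ef}|=1)\ge\rho/7$.
\item Given the images of $e$ and of at most one further link disjoint from $f$, the probability that $c_{ef}\ne0$ is at most $12\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the number of points outside $e$ that are adjacent in $H_\pi$ to exactly one point of $e$. We have $|c_{ef}|=1$ exactly when $f$ contains exactly one of them. Given the images of $e$, this has probability
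\[
\frac{2D(v-2-D)}{(v-2)(v-3)}\ge\frac{2D}{9v},
\]
because $v-2-D\ge v-2-2\Delta\ge(v-4)/3\ge v/9$. Moreover,
\[
\EE D=\sum_{u\in V(H)}\frac{2\deg(u)(v-1-\deg u)}{v(v-1)}\ge\frac{2\Delta}3 .
\]
This proves (i). In (ii), a point of $f$ must be adjacent to a point of $e$, which has probability at most $4\Delta/(v-4)\le12\rho$.
\end{proof}

Let $u_1=(1,1,-1,-1)$, $u_2=(1,-1,1,-1)$ and $u_3=(1,-1,-1,1)$. These vectors are orthonormal for $\langle a,b\rangle=\frac14\sum_ja_jb_j$.

\begin{definition}
A \emph{quad} on a matching $U$ is given by a placement $\pi$. A \emph{setting} of the quad assigns to each $e\in U$ a vector $\sigma_e\in\{\pm u_1,\pm u_2,\pm u_3\}$. The setting produces four placements $\pi_1,\dots,\pi_4$, where $\pi_j$ arises from $\pi$ by swapping the links with $\sigma_e(j)=-1$. Its \emph{output} is the symmetric integer $U\times U$ matrix $G$ with zero diagonal and
\[
G_{ef}=c_{ef}\langle\sigma_e,\sigma_f\rangle\qquad(e\ne f).
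\]
A \emph{random quad} is one whose placement $\pi$ is random.
\end{definition}

\begin{lemma}\label{lem:quad}
For every setting,
\[
H_{\pi_1}+\dots+H_{\pi_4}=S+\partial_UG\,\partial_U^T,
\]
where $S$ does not depend on the setting. The matrix $S$ is integral and equals the average of the left side over all settings. The multiset $\{\pi_1(x),\dots,\pi_4(x)\}$ of images of a point $x$ does not depend on the setting either.
\end{lemma}

\begin{proof}
Put $Q_e=\frac12\partial e(\partial e)^T$ and $Q=I-\sum_eQ_e$. Then $H_{\pi_j}=P_jH_\pi P_j$, where $P_j=Q+\sum_e\sigma_e(j)Q_e$. Summing over $j$ and using $\sum_j\sigma_e(j)=0$ gives the identity, with $S=4QH_\pi Q+\sum_ec_{ee}\partial e(\partial e)^T$. The identity shows that $S$ is integral, and $G$ has average zero. Finally, each link is swapped in exactly two of the four placements.
\end{proof}

We call $S$ the \emph{fixed part} of the quad.

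\section{Recursive Constructions}

This section shows that random quads can be set to produce any prescribed small integer matrix. Put
\[
\delta=L^{-3},\qquad K=\lfloor n/(vL^6)\rfloor .
\]
By the choice of $C_0$, we may take $K$ larger than any fixed power of $L$ that arises.

\subsection{Correcting the Entries between Two Sets of Links}

Let $T=X\sqcup Y$ be a matching with $t$ links, where $X,Y\ne\varnothing$ and $\rho t>\kappa$. Let $0<\theta\le1$ satisfy $\theta\rho t>\kappa/2$, and put
\[
N=Kt,\qquad\mu=N\theta\rho\ge K\kappa/2 .
\]
An integer $X\times Y$ matrix $E$ is \emph{$\theta$-small} if
\begin{equation}\label{eq:small}
|E|_\infty\le\delta\mu,\qquad \sum_{e\in X}E_{ef}^2\le\delta^2N^2\theta\rho\ \ (f\in Y),\qquad\|E\|\le\delta N\sqrt\theta .
\end{equation}
If $\nn E\le\delta N$, then $E$ is $1$-small.

A \emph{round} with density $\theta$ and target $E$ takes $N$ independent random quads on $T$. It is either \emph{coarse} or \emph{fine}, and fine rounds are used only when $\theta\rho t\le\kappa$. Each quad is set independently, as follows.
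\begin{enumerate}
\item For $e\in X$, choose independently $\eps_e=1$ or $-1$ with probability $\theta/2$ each, and $\eps_e=0$ otherwise. Call $e$ \emph{selected} if $\eps_e\ne0$.
\item For $e\in X$ and $f\in Y$, define $h_{ef}$. In a coarse round, $h_{ef}=c_{ef}$. In a fine round, $h_{ef}=c_{ef}$ if $|c_{ef}|=1$ and $c_{e'f}=0$ for all selected $e'\ne e$, and $h_{ef}=0$ otherwise.
\item Let $\nu=N\,\EE[h_{ef}c_{ef}\eps_e^2]$, which by symmetry does not depend on $e$ or $f$. Put
\[
\beta_f=\frac1\nu\sum_{e\in X}h_{ef}\eps_eE_{ef}.
\]
Independently for $f\in Y$, let $\tau_f=\operatorname{sgn}\beta_f$ with probability $\min\{1,|\beta_f|\}$, and $\tau_f=0$ otherwise.
\item Set $\sigma_e=\eps_eu_1+\eps'_eu_3$ and $\sigma_f=\tau_fu_1+\tau'_fu_2$. Here $\eps'_e$ is a fresh random sign if $\eps_e=0$ and is zero otherwise, and $\tau'_f$ is obtained from $\tau_f$ in the same way.
\end{enumerate}
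Lemma \ref{lem:prob} gives $\nu\ge\mu/7$ in a coarse round and $\nu\ge(\mu/7)(1-12\theta\rho t)\ge\mu/8$ in a fine round.

Let $G$ be the sum of the $N$ outputs. We call $E-G_{XY}$ the \emph{residual} of the round, and $G_{XX}$ and $G_{YY}$ its \emph{side effects}.

\begin{lemma}\label{lem:round}
If $E$ is $\theta$-small, then whp the side effects have $\nn\cdot$-norm $O(\delta^2N)$, and the residual $E'$ satisfies
\begin{equation}\label{eq:res}
|E'|_\infty\lesssim\sqrt\mu,\qquad\|E'\|\lesssim\sqrt{\theta Nt}.
\end{equation}
In that case $E'$ satisfies \eqref{eq:small} for both $\theta$ and $\theta/2$. If $\theta=1$, then also $\nn{E'}\le\delta^2N$.
\end{lemma}

\begin{proof}
\emph{The size of $\beta_f$.} Fix $f$ and condition on its images. Let $B$ be the set of the other vertices of $H$ adjacent to one of these images, so that $|B|\le2\Delta$. Let $I_e$ indicate that $e$ is selected and its first point is mapped into $B$. A product of $j$ distinct indicators $I_e$ has expectation at most $(3\rho\theta)^j$.

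By \eqref{eq:small}, the numbers $a_e=E_{ef}^2/(\delta\mu)^2$ lie in $[0,1]$ and have sum at most $1/(\theta\rho)$. Hence
\[
\EE\exp\Bigl(\sum_ea_eI_e\Bigr)\le\EE\prod_e(1+2a_eI_e)\le\prod_e(1+6\rho\theta a_e)\le\exp(6).
\]
The same holds for the second points of the links. By Markov's inequality, whp $\sum_eh_{ef}^2\eps_e^2E_{ef}^2/\nu^2=O(\delta^2L^2)$. The $h_{ef}$ depend only on the placement and on which links are selected. Hoeffding's inequality for the signs of the $\eps_e$ therefore shows that whp $|\beta_f|=O(\delta L^2)<1$.

We always have $|\beta_f|\le16t$. So in the expectations below we may treat $\beta_f$ as the conditional mean of $\tau_f$. This causes errors of size $n^{-\omega(1)}$, which we omit.

\emph{Moments of one quad.} The signs of distinct $\eps_e$ are independent, so
\begin{equation}\label{eq:mean}
\EE[c_{ef}\eps_e\tau_f]=\EE[c_{ef}\eps_e\beta_f]=E_{ef}/N\qquad(e\in X,\ f\in Y).
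\end{equation}
Let $\Gamma$ be the matrix $(c_{ef})$ on $T$ with its diagonal replaced by zero. Write $D_a$ for the diagonal matrix of a vector $a$. Let $\Phi$ be one of
\[
\Gamma_{YY},\qquad\Gamma_{YY}^2,\qquad\Gamma_{XY}^TD_\eps^2\Gamma_{XY},
\]
and let $b$ be $1$, $t$ or $\theta t$ respectively. For distinct $f,f'\in Y$,
\[
\EE[\Phi_{ff'}\tau_f\tau_{f'}]=\nu^{-2}\sum_{e\in X}\EE\bigl[\Phi_{ff'}h_{ef}h_{ef'}\eps_e^2\bigr]E_{ef}E_{ef'} .
\]
The expectation on the right does not depend on $e,f,f'$, because the joint law of $\Gamma$ and the selected set is invariant under permutations of $X$ and of $Y$.

That expectation is $O(b\theta\rho^2)$. Indeed, $\EE|c_{ef}c_{ef'}|=O(\rho^2)$ by Lemma \ref{lem:prob}(ii), and the selection is independent of the placement. Also, $|\Phi_{ff'}|$ is at most $2$, $4t$, or four times the number of selected links, respectively. Given that $e$ is selected, this number has mean at most $1+\theta t=O(\theta t)$.

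Thus, off the diagonal, $\EE D_\tau\Phi D_\tau$ is $E^TE$ times a scalar of size $O(b/(N^2\theta))$. From \eqref{eq:small} we get $\nn{E^TE}\le\delta^2N^2\theta$, and deleting the diagonal at most doubles this norm. The diagonal entries of $\EE D_\tau\Phi D_\tau$ vanish in the first case and are $O(b)$ in the others. Therefore
\begin{equation}\label{eq:second}
\nn{\EE D_\tau\Gamma_{YY}D_\tau}=O(\delta^2),\quad
\|\EE D_\tau\Gamma_{YY}^2D_\tau\|=O(t),\quad
\|\EE D_\tau\Gamma_{XY}^TD_\eps^2\Gamma_{XY}D_\tau\|=O(\theta t).
\end{equation}

\emph{The residual.} One quad contributes $Z=D_\eps\Gamma_{XY}D_\tau$ to $G_{XY}$, and $\EE G_{XY}=E$ by \eqref{eq:mean}. Each entry of $Z$ is bounded by $2$ and has second moment $O(\theta\rho)$. Lemma \ref{lem:bern} gives the first bound in \eqref{eq:res}.

In the positive semidefinite order, $\EE ZZ^T\preceq\EE D_\eps\Gamma_{XY}\Gamma_{XY}^TD_\eps$, and the right side is diagonal with entries at most $4\theta t$. By \eqref{eq:second}, $\|\EE Z^TZ\|=O(\theta t)$. Whp at most $\theta tL^2$ links are selected, and then $\|Z\|\le2Lt\sqrt\theta$. Lemma \ref{lem:bern} gives the second bound.

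\emph{The side effects.} One quad contributes four matrices of the form $D\Gamma'D$, with
\[
(D,\Gamma')=(D_\eps,\Gamma_{XX}),\quad(D_{\eps'},\Gamma_{XX}),\quad(D_{\tau'},\Gamma_{YY}),\quad(D_\tau,\Gamma_{YY}).
\]
Each has norm at most $2t$, entries of second moment $O(\rho)$, and square $\preceq D\Gamma'^2D$. In the first three cases, the nonzero entries of $D$ have independent uniform signs, given the placement and the support of $D$. So the mean is zero, and $\EE D\Gamma'^2D$ is diagonal with entries at most $4t$. The fourth case is covered by \eqref{eq:second}.

By Lemma \ref{lem:bern}, whp the side effects differ from their means by $\lesssim\sqrt{N\rho}$ in each entry and by $\lesssim\sqrt{Nt}$ in operator norm. By (N2), this difference has $\nn\cdot$-norm $\lesssim\sqrt{Nt}=N/\sqrt K$, and hence at most $\delta^2N$. The means have norm $O(\delta^2N)$ by \eqref{eq:second}.

Finally, \eqref{eq:res} shows that the columns of $E'$ have length $\lesssim\sqrt{\mu t}=N\sqrt{\theta\rho/K}$, and that $\|E'\|\lesssim N\sqrt{\theta/K}$. Together with $\mu\ge K\kappa/2$ and (N2), this proves the last two assertions.
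\end{proof}

\begin{lemma}\label{lem:exact}
There is a sequence of $O(L^2)$ rounds, whose densities and types do not depend on $E$, with this property. If $E$ is $1$-small, then whp the total output equals $E$ on $X\times Y$ and has $\nn\cdot$-norm $O(L^2\delta^2N)$ on $X\times X$ and on $Y\times Y$.
\end{lemma}

\begin{proof}
Let $\theta_*$ be the power of $1/2$ with $\kappa/2<\theta_*\rho t\le\kappa$. Perform coarse rounds with densities $1,1/2,\dots,\theta_*$, followed by $\lceil L^2\rceil$ fine rounds with density $\theta_*$. Every round uses new quads, and after the first its target is the preceding residual. By Lemma \ref{lem:round}, whp all targets are small for their densities and the side effects are as claimed. It remains to show that the last residual is zero.

Consider a fine round with a $\theta_*$-small target $A$. In one quad, $\beta_f\ne0$ forces a unique selected $e$ with $c_{ef}\ne0$, and then $\beta_f=c_{ef}\eps_eA_{ef}/\nu$ has absolute value less than one. Consequently the $(e,f)$ entry of the output is $\operatorname{sgn}A_{ef}$ with probability $(\nu/N)(|A_{ef}|/\nu)=|A_{ef}|/N$, and is zero otherwise.

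Writing $a=|A_{ef}|$, the absolute value of the new residual entry is distributed as $|a-\mathrm{Bin}(N,a/N)|$. Its mean is $0$ if $a=0$, is $2(1-1/N)^N$ if $a=1$, and is at most $\sqrt a$ if $a\ge2$. In all cases it is at most $3a/4$.

Let $W_j$ be the sum of the absolute values of the residual entries after $j$ fine rounds, and put $W_j=0$ once a target has failed to be small. Then $W_0\le n^3$ and $\EE W_{j+1}\le\frac34\EE W_j$. Since $W_j$ is an integer, its last value is zero whp.
\end{proof}

\subsection{The Halving Construction}

\begin{proposition}\label{prop:halving}
Let $U$ be a matching with $\lfloor v/2\rfloor$ links. There is a list of $O(n/L^3)$ subsets of $U$ with this property. Fix a symmetric integer $U\times U$ matrix $F$ with zero diagonal and $\nn F\le n/L^{10}$, and take independent random quads on the listed subsets. Then whp they have settings whose outputs, padded with zeros, sum to $F$.
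\end{proposition}

\begin{proof}
Form a binary tree with root $U$. A node $T$ with $t$ links is a leaf if $t=1$ or $\rho t\le\kappa$. Otherwise it is split into two children of sizes $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$, both at least $t/3$. The root is not a leaf.

We process the tree from the root downwards, with new quads at every step. The \emph{demand} is $F$ minus the outputs obtained so far. We maintain the condition that, on reaching $T$, the demand $F_T$ on $T\times T$ satisfies
\begin{equation}\label{eq:inv}
\nn{F_T}\le\delta N,\qquad\text{where }N=Kt .
\end{equation}
This holds at the root.

Suppose that $T$ has children $X$ and $Y$. Split $F_T$ by (N4), and perform one coarse round of density $1$ with each target $E_\ell$. The new demand on $T\times T$ is made up of the residuals and side effects of these $O(L)$ rounds. By Lemma \ref{lem:round}, whp it has norm $O(L\delta^2N)$. Now apply Lemma \ref{lem:exact} to its $X\times Y$ block. Whp this block becomes zero, while the demands on $X\times X$ and $Y\times Y$ have norm $O(L^2\delta^2N)\le\delta N/3$. So \eqref{eq:inv} holds for both children. No later quad affects $X\times Y$.

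A leaf with $t=1$ needs nothing. A leaf with $t\ge2$ has $\kappa/3<\rho t\le\kappa$, and we give it $N$ quads. Call a pair $\{e,f\}\subseteq T$ \emph{isolated} in a quad if $c_{ef}\ne0$ and $c_{eg}=c_{fg}=0$ for all other $g\in T$. By Lemma \ref{lem:prob}(ii), the probability that $c_{ef}\ne0$ but the pair is not isolated is at most $12\rho\cdot24\rho t<0.003\rho$. Since $\rho N\ge K\kappa/3$, the Chernoff bound shows that whp every pair has at most $\rho N/100$ quads of this kind, and at least $\rho N/8$ quads with $|c_{ef}|=1$.

In each quad, set arbitrarily all links that belong to no isolated pair. The remaining demand at a pair is then at most $\delta\rho N+\rho N/50$ in absolute value. The isolated pairs of a quad are disjoint, and setting one of them affects only its own entry. That entry can always be made $0$, and it can be made $1$ or $-1$ if $|c_{ef}|=1$. Each pair is isolated with $|c_{ef}|=1$ in at least $(1/8-1/100)\rho N$ quads, so every demand can be met exactly.

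The subsets carrying the quads do not depend on $F$. The tree has $O(L)$ levels, and a node of size $t$ uses $O(L^2Kt)$ quads. The total is $O(L^3Kv)=O(n/L^3)$.
\end{proof}

\section{Direct Constructions}

\subsection{Integer Decompositions}

We need to write an error on pairs of points in the form supplied by Lemma \ref{lem:quad}. For a set $X$ identified with $\{1,\dots,t\}$, let $U(X)$ consist of all links $(i,i+2^s)$ inside $X$, for $s\ge0$. The links of a given length $2^s$ split into two matchings. So $U(X)$ is a disjoint union of $O(L)$ matchings when $t\le v$.

\begin{lemma}\label{lem:route}
Let $2\le|X|,|Y|\le v$, and let $Z$ be an integer $X\times Y$ matrix with all line sums zero. Then $Z=\partial_{U(X)}F\,\partial_{U(Y)}^T$ for an integer matrix $F$ with $|F|_\infty\lesssim|Z|_\infty+1$ and $\nn F\lesssim\nn Z+v$.
\end{lemma}

\begin{proof}
Let $t=|X|$. For $i<j$, join $i$ to $j$ by the increasing path whose steps are the terms of the binary expansion of $j-i$, smallest first. This gives vectors $w_{ij}=-w_{ji}$ on $U(X)$ with $\partial_{U(X)}w_{ij}=\one_i-\one_j$. Let $R_X$ have $i$th column $t^{-1}\sum_jw_{ij}$, so that $\partial_{U(X)}R_X=I-J/t$.

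The columns of $R_X$ have $\ell_1$-norm $O(L)$. A link lies on at most one path for each positive value of $j-i$, so the rows have $\ell_1$-norm at most $2$. Define $R_Y$ likewise. By (N3), $F=R_XZR_Y^T$ has all the required properties except integrality.

A link of length $2^s>1$ has two halves, whose vectors $\partial e$ add up to its own. In decreasing order of $s\ge1$, remove the fractional part of every entry in a row of length $2^s$, and add it to the entries of the two halves in the same column. Then, within the rows of length one, treat the columns in the same way. This preserves the equation. Each entry changes by $O(1)$, since a link is a half of at most two others.

Now only entries indexed by two links of length one can fail to be integers. Their contribution to $Z$ is an integer matrix, and they are its two-dimensional partial sums. So they are integers too.
\end{proof}

\begin{proposition}\label{prop:decomp}
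There is a list $\mathcal U$ of $O(L^2)$ matchings on $V$, each with $\lfloor v/2\rfloor$ links, with this property. Every symmetric integer $V\times V$ matrix $E$ with zero diagonal and zero row sums can be written as
\[
E=\sum_{U\in\mathcal U}\partial_UF_U\partial_U^T,
\]
where each $F_U$ is a symmetric integer matrix with zero diagonal and $\nn{F_U}\lesssim\nn E+v$.
\end{proposition}

\begin{proof}
Smaller matchings suffice, since we can extend them and pad with zeros. Partition $V$ into $V_1,V_2,V_3$, with sizes differing by at most one.

Apply (N4) to the block of $E$ on $V_1\times V_1$. Since $|X_\ell|,|Y_\ell|\le|V_1|-1$, there are injections $\phi:X_\ell\to V_2$ and $\psi:Y_\ell\to V_3$. The links $(x,\phi(x))$ and $(y,\psi(y))$ form a matching $U$. Index $F_U=E_\ell+E_\ell^T$ by these links. Then $\partial_UF_U\partial_U^T$ equals $E_\ell+E_\ell^T$ on $V_1\times V_1$ and vanishes on the other two diagonal blocks.

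Subtract all these terms, and the corresponding terms for $V_2$ and $V_3$. This uses $O(L)$ matchings. It leaves a symmetric matrix $E'$ with zero diagonal blocks, zero row sums and $\nn{E'}\lesssim\nn E$. If $s_{ij}=s_{ji}$ is the sum of the entries of the block $E'_{ij}$, then $s_{12}+s_{13}=s_{12}+s_{23}=s_{13}+s_{23}=0$. Hence every $s_{ij}$ is zero.

For $i\ne j$, the matrix $E'_{ij}J/|V_j|$ thus has the same row sums as $E'_{ij}$ and zero column sums. By the integrality of network flows \cite{FF}, its entries can be rounded up or down without changing any line sum. Call the result $N_{ij}$. By (N2) and (N3), $\nn{N_{ij}}\lesssim\nn E+v$.

Consider the three matrices $(N_{ij}\ N_{il})$ on $V_i\times(V_j\cup V_l)$, where $\{i,j,l\}=\{1,2,3\}$, and the three matrices $E'_{ij}-N_{ij}-N_{ji}^T$ on $V_i\times V_j$, where $i<j$. All six have zero line sums. Together with their transposes, they add up to $E'$.

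Apply Lemma \ref{lem:route} to each of the six, and cut the resulting $F$ into blocks according to the matchings that make up $U(X)$ and $U(Y)$. Here $X$ and $Y$ are disjoint, so a matching in $X$ and a matching in $Y$ together form a matching $U$. The corresponding block and its transpose give $F_U$. None of the matchings depends on $E$.
\end{proof}

\subsection{A Random Family with Exact Degrees and Symbol Weights}

Apply Proposition \ref{prop:halving} to every $U\in\mathcal U$, and take independent random quads on all the listed subsets. We call this collection of $O(n/L)$ quads a \emph{corrector}. Propositions \ref{prop:halving} and \ref{prop:decomp} have the following consequence, because $\sqrt{nv}\le n/L^{C_0/2}$.

\begin{corollary}\label{cor:corrector}
Fix a symmetric integer $V\times V$ matrix $E$ with zero diagonal, zero row sums and $\nn E\lesssim\sqrt{nv}$. Whp a corrector can be set so that its copies of $H$ sum to $E$ plus the sum of its fixed parts.
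\end{corollary}

A \emph{family of size $n'$} consists of a corrector and some further placements, called \emph{singles}, which together account for $n'$ copies of $H$. Its \emph{nominal sum} $\Sigma$ is the sum of the fixed parts of the quads and the copies given by the singles.

When $H=H(v,q)$, each copy also carries a labelling of the cliques of $H$, and the four copies of a quad carry the same labelling. By Lemma \ref{lem:quad}, the number of times a point receives a label is then independent of the settings.

\begin{proposition}\label{prop:family}
Let $n/3\le n'\le2n/3$. Let $\Lambda'$ be a multigraph on $V$ with $n'|H|$ edges whose multiplicities are within $2$ of $n'p$. Suppose that its degrees are within $2$ of their mean, and are all equal if $H$ is regular. There is a random family of size $n'$ such that whp
\begin{enumerate}[(i)]
\item $\Lambda'-\Sigma$ has zero row sums;
\item if $H=H(v,q)$, every point receives every label $\lfloor n'/q\rfloor$ or $\lceil n'/q\rceil$ times;
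\item $\nn{\Lambda'-\Sigma}\lesssim\sqrt{nv}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with a corrector and independent random singles. We shall only swap links in singles, so the corrector keeps its distribution.

\emph{Labels.} If $H=H(v,q)$, divide the copies into batches of $q$ groups of four, leaving fewer than $4q$ singles over. Let every quad be one of the groups. For each batch, choose a uniformly random labelling, independently of everything else, and add $j$ to all labels in its $j$th group. In the leftover singles, hand out the labels to the largest cliques cyclically, and label the other cliques arbitrarily. The total numbers $T_a$ of times that points receive the label $a$ then differ by at most one.

There is a $V\times\ZZ_q$ matrix $R$ with entries $\lfloor n'/q\rfloor$ or $\lceil n'/q\rceil$, row sums $n'$ and column sums $T_a$. To obtain it, place the larger entries cyclically, row after row, and then permute the columns.

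\emph{Flags.} Split $U(V)$ into $O(L)$ matchings. For each of these matchings and each $i\in\{1,2\}$, reserve between $n/L^2$ and $2n/L^2$ singles. The reserved sets are disjoint, and consist of whole batches if there are labels. In each reserved single, \emph{flag} each link of its matching independently with probability
\[
\eta_i=L^{c_i}/\sqrt{n\rho}.
\]
The absolute constants $c_1<c_2$ are chosen below, in that order and before $C_0$. Since $n\rho\ge L^{C_0}$, we have $\eta_i<1$. Only flagged links will be swapped: those with $i=1$ to obtain (i), and those with $i=2$ to obtain (ii).

\emph{Proof of (i).} There is nothing to do if $H$ is regular. Otherwise, let $\gamma$ be the proportion of vertices with the rarer degree. Suitability gives $\gamma\ge\rho$. By Lemma \ref{lem:bern}, the vector $g$ of row sums of $\Lambda'-\Sigma$ whp has entries $\lesssim\sqrt{n\gamma}$ in absolute value, and its sum is zero. Lemma \ref{lem:route}, applied to the two-column matrix $(g\ \ {-g})$, gives
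\[
g=\sum_{e\in U(V)}g_e\,\partial e
\]
with integers $|g_e|\lesssim\sqrt{n\gamma}$.

Swapping $e$ in a single where its points have different degrees changes the row sums of $\Sigma$ by $\partial e$ or $-\partial e$. For each sign, the number of such singles in which $e$ is flagged with $i=1$ is binomial, with mean at least
\[
\frac{n\eta_1\gamma}{2L^2}\ge\tfrac12L^{c_1-2}\sqrt{n\gamma}.
\]
If $c_1$ is large enough, whp both numbers exceed $|g_e|$ for every $e$. Making $|g_e|$ swaps of the appropriate sign proves (i).

\emph{Proof of (ii).} Here $1/(2q)\le\rho\le1/q$. Initially, given the labellings, the number of times that $x$ receives $a$ has mean $T_a/v=n'/q+O(1)$ and variance $O(n\rho)$. The swaps just made can change this number only in singles where a link through $x$ is flagged with $i=1$ and has a point with label $a$. Whp there are $\lesssim n\eta_1\rho\lesssim\sqrt{n\rho}$ such singles.

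So the difference between $R$ and the present matrix of label counts has zero line sums, and whp its entries are $\lesssim\sqrt{n\rho}$ in absolute value. By Lemma \ref{lem:route}, it equals $\sum_{e\in U(V)}\partial e\,r_e^T$, where each $r_e$ is an integer vector on $\ZZ_q$ with sum zero and $|r_e|_\infty\lesssim\sqrt{n\rho}$. The implied exponent depends on $c_1$ but not on $c_2$.

Fix $e=(x,y)$. Draw an arc $a\to b$ for each single in which $e$ is flagged with $i=2$, and $x$ and $y$ lie in distinct cliques of equal size labelled $a$ and $b$. Swapping $e$ there preserves all degrees and adds $\partial e(\one_b-\one_a)^T$ to the label counts. We need a set of arcs with net inflow $r_e(a)$ at each $a$. By the max-flow min-cut theorem \cite{FF}, it exists if every nonempty proper subset $A\subset\ZZ_q$ is entered by at least $\sum_{a\in A}r_e(a)$ arcs. This sum is at most $s|r_e|_\infty$, where $s=\min\{|A|,q-|A|\}$.

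Since $q\ge3$, two random distinct cliques have equal size with probability at least $1/3$. Each reserved set contains at least $L^{C_0-2}/4$ batches. By Hoeffding's inequality, whp any two labels belong to cliques of equal size in at least a quarter of every reserved set. Given such labellings, the number of arcs entering $A$ is a sum of independent indicators, with mean at least
\[
\frac n{4L^2}\cdot\eta_2\cdot\frac{|A|(q-|A|)}{4q^2}\ge\frac s{32}L^{c_2-2}\sqrt{n\rho}.
\]
If $c_2$ is large enough, this number is below $s|r_e|_\infty$ with probability at most $\exp(-sL^2)$, where we use the high-probability bound on $|r_e|_\infty$. There are at most $2q^s$ sets $A$ for each $s$. A union bound proves (ii), and these swaps preserve (i).

\emph{Proof of (iii).} By (N2), it suffices to show that $\Lambda'-\Sigma$ has entries $\lesssim\sqrt{n\rho}$ in absolute value and operator norm $\lesssim\sqrt{nv}$. We prove both bounds for each of three matrices. The first is $\Lambda'-n'p(J-I)$, for which they are immediate.

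The second is the deviation of the nominal sum, before any swaps, from its mean $n'p(J-I)$. The bound on entries follows from Lemma \ref{lem:bern}. Put $Z=H_\pi-p(J-I)$. Then $\|Z\|\le2\Delta$, and $\EE Z^2$ commutes with all permutation matrices. Its eigenvalue on $\one$ is at most $1$, because the degrees differ by at most one. Its other eigenvalue is at most $(\operatorname{tr}Z^2)/(v-1)=O(\Delta)$.

A centred fixed part is four times an average of matrices distributed as $Z$. Squaring is convex in the positive semidefinite order, so its second moment also has norm $O(\Delta)$. Lemma \ref{lem:bern} gives the bound on the operator norm.

The third is the total change caused by the swaps. We bound it for all choices of flagged links at once. Put $w=\sqrt{n/\rho}\le\sqrt{nv}$. Whp the flags have the following properties:
\begin{itemize}
\item each point lies in a flagged link in $\lesssim w$ singles;
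\item each single has $\lesssim w$ flagged links;
\item any two points lie in two different flagged links in $\lesssim1/\rho$ singles.
\end{itemize}
Condition on such flags. The original placements are still independent and uniform.

The entry $(x,x')$ can change only in the $\lesssim w$ singles where $x$ or $x'$ lies in a flagged link. In each of them, a change requires one of at most four specified pairs to be an edge, which has probability $O(\rho)$. So whp the entry changes by $\lesssim w\rho=\sqrt{n\rho}$.

Let $H_s$ be the original copy in the single $s$, and let $D_s=\sum\partial e(\partial e)^T$, summed over the links swapped in $s$. The new copy is $(I-D_s)H_s(I-D_s)$. It remains to bound the operator norms of $\sum_sD_sH_sD_s$ and $\sum_sD_sH_s$.

The first sum consists of terms $c_{ef}\,\partial e(\partial f)^T$. The terms with $e=f$ add up to a matrix whose lines have $\ell_1$-norm $\lesssim w$. By the third property of the flags and Lemma \ref{lem:prob}(ii), whp each entry receives $\lesssim1$ nonzero terms with $e\ne f$. Hence this sum has norm $\lesssim w+v\lesssim\sqrt{nv}$.

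For the second sum, put $z_{se}=H_s\partial e$. Then $\sum_sD_sH_s=PQ^T$, where $P$ and $Q$ have columns $\partial e$ and $z_{se}$ respectively, one for each swap. Since $PP^T$ is the Laplacian of a multigraph with degrees $\lesssim w$, we have $\|P\|^2\lesssim w$. Also $QQ^T\preceq\sum_sZ_s$, where $Z_s=\sum z_{se}z_{se}^T$ is summed over all links flagged in $s$.

We claim that $\|\EE z_{se}z_{se}^T\|=O(\rho)$. The restriction of $z_{se}$ to the two points of $e$ has mean squared length $2p$. Its other $v-2$ coordinates are exchangeable, have sum $0$ or $\pm1$, and have sum of squares at most $2\Delta$. The two eigenvalues of their second moment matrix are therefore at most $1/(v-2)$ and $2\Delta/(v-3)$. This proves the claim.

There are $\lesssim wv$ flags in all, so $\|\sum_s\EE Z_s\|\lesssim w\Delta$. Moreover $\|Z_s\|\lesssim w\Delta$ and $Z_s^2\preceq\|Z_s\|Z_s$. By Lemma \ref{lem:bern}, whp $\|Q\|^2\lesssim w\Delta$. Thus $\|PQ^T\|\lesssim w\sqrt\Delta=\sqrt{nv}$, which proves (iii).
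\end{proof}

\section{Existence of the Decompositions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $n=n_1+n_2$ with $n/3\le n_i\le2n/3$, and with $q\mid n_1$ if $H=H(v,q)$. Let $\Lambda_1$ be a level multigraph with $n_1|H|$ edges, and put $\Lambda_2=\Lambda-\Lambda_1$. Both satisfy the hypotheses of Proposition \ref{prop:family}. In particular, if $H$ is regular, then $\Lambda$ and $\Lambda_1$ have integral mean degree and so are regular.

Construct two independent families, of sizes $n_1$ and $n_2$, by Proposition \ref{prop:family}. Let $\Sigma_1,\Sigma_2$ be their nominal sums and put $E_i=\Lambda_i-\Sigma_i$. Each $E_i$ is a symmetric integer matrix with zero diagonal. Whp it has zero row sums and $\nn{E_i}\lesssim\sqrt{nv}$.

The matrix $E_1$ is independent of the corrector of the second family. Conditioning on $E_1$ and applying Corollary \ref{cor:corrector}, we see that whp the second corrector can be set to add $E_1$ to its fixed parts. In the same way, whp the first corrector can be set to add $E_2$. Neither $E_1$ nor $E_2$ depends on any setting.

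Choose an outcome in which all these events hold, and use both collections of settings. The $n$ copies of $H$ sum to
\[
(\Sigma_1+E_2)+(\Sigma_2+E_1)=\Lambda_1+\Lambda_2=\Lambda .
\]
If $H=H(v,q)$, a point receives each label exactly $n_1/q$ times in the first family, and $\lfloor n_2/q\rfloor$ or $\lceil n_2/q\rceil$ times in the second. Its total is $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$.
\end{proof}

\section{Conclusion}

Over every nonbinary alphabet, the generalized Plotkin bound is exact for code sizes between $2q$ and $n/(\log n)^C$, and equitable symbol weight costs nothing in this range. For GBTDs with $m\ge3$ and $\gcd(k-1,m-1)=1$, the admissible indices are the multiples of $k-1$, so at most $2(\log km)^C$ of them remain undecided.

The method does not reach the classical index $\lambda=k-1$, where the length is $km-1$. A natural next step is to decide whether the factor $(\log v)^C$ in Theorem \ref{thm:main} can be replaced by an absolute constant.

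\begin{thebibliography}{99}\small
\bibitem{BBKO} G.~T. Bogdanova, A.~E. Brouwer, S.~N. Kapralov and P.~R.~J. \"Osterg{\aa}rd, \emph{Error-correcting codes over an alphabet of four elements}, Des. Codes Cryptogr. 23 (2001), 333--342.
\bibitem{Bose} R.~C. Bose, \emph{A note on the resolvability of balanced incomplete block designs}, Sankhy\=a 6 (1942), 105--110.
\bibitem{CKLW} Y.~M. Chee, H.~M. Kiah, A.~C.~H. Ling and C.~Wang, \emph{Generalized balanced tournament packings and optimal equitable symbol weight codes for power line communications}, arXiv:1304.0278.
\bibitem{CKPW} Y.~M. Chee, H.~M. Kiah, P.~Purkayastha and C.~Wang, \emph{Importance of symbol equity in coded modulation for power line communications}, IEEE Trans. Commun. 61 (2013), 4381--4390.
\bibitem{Davis} D.~Davis, \emph{Counting partial Hadamard matrices in the cubic regime}, arXiv:2603.30013.
\bibitem{FF} L.~R. Ford and D.~R. Fulkerson, \emph{Flows in Networks}, Princeton University Press, 1962.
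\bibitem{GJKKO} S.~Glock, F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus, \emph{Resolution of the Oberwolfach problem}, J. Eur. Math. Soc. 23 (2021), 2511--2547.
\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. 284 (2023).
\bibitem{GJ} J.~E. Graver and W.~B. Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A 15 (1973), 75--90.
\bibitem{Keevash} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.
\bibitem{KLP} G.~Kuperberg, S.~Lovett and R.~Peled, \emph{Probabilistic existence of regular combinatorial structures}, Geom. Funct. Anal. 27 (2017), 919--972.
\bibitem{Lamken} E.~R. Lamken, \emph{The asymptotic existence of $DR(v,k,k-1)$-BIBDs}, Des. Codes Cryptogr. 77 (2015), 427--440.
\bibitem{LV} E.~R. Lamken and S.~A. Vanstone, \emph{Balanced tournament designs and related topics}, Discrete Math. 77 (1989), 159--176.
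\bibitem{RT} P.~Raghavan and C.~D. Thompson, \emph{Randomized rounding: a technique for provably good algorithms and algorithmic proofs}, Combinatorica 7 (1987), 365--374.
\bibitem{RW} D.~K. Ray-Chaudhuri and R.~M. Wilson, \emph{The existence of resolvable block designs}, in A Survey of Combinatorial Theory, North-Holland, 1973, 361--375.
\bibitem{SZ} N.~V. Semakov and V.~A. Zinoviev, \emph{Equidistant $q$-ary codes with maximal distance and resolvable balanced incomplete block designs}, Problemy Pereda\v ci Informacii 4 (1968), 3--10.
\bibitem{Tropp} J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.
\bibitem{Vinck} A.~J.~H. Vinck, \emph{Coded modulation for power line communications}, AE\"U Int. J. Electron. Commun. 54 (2000), 45--49.
\bibitem{Wilson} R.~M. Wilson, \emph{Decompositions of complete graphs into subgraphs isomorphic to a given graph}, Congr. Numer. 15 (1976), 647--659.
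\end{thebibliography}

\end{document}
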